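\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{On the Complexity of the Dimension\\ of Planar Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The dimension of a poset is the least number of linear orders whose intersection is the poset. Computing it has been known to be $NP$-hard since 1982, but the question has remained open for posets with a planar diagram.

We settle this question: for every fixed $k\ge 4$, it is $NP$-complete to decide whether a poset has dimension at most $k$, even if a planar diagram is given with the input. The value $k=3$ is the only one left undecided.

The proof has a parallel in the approach of Caoduro and Seb\H{o} to boxicity. We regard a realizer as a cover by interval-order subgraphs, and construct posets for which an optimal cover has so little slack that finding one amounts to colouring a graph.
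\end{abstract}

\section{Introduction}

The \emph{dimension} of a finite poset $P$, denoted by $\dim(P)$, is the least number of linear extensions of $P$ whose intersection is $P$. It was defined by Dushnik and Miller~\cite{DM} in 1941. A poset is \emph{planar} if its Hasse diagram can be drawn without crossings, each cover relation $x<y$ being a strictly ascending curve from $x$ to $y$.

Posets of dimension at most $2$ can be recognized in polynomial time. For every fixed $k\ge 3$, Yannakakis~\cite{Yan} proved that deciding $\dim(P)\le k$ is $NP$-complete. He also proved this for posets of height $2$ when $k\ge4$, and Felsner, Musta\c{t}\u{a}, and Pergel~\cite{FMP} added the case $k=3$. The posets in these reductions are not planar. The reduction in~\cite{FMP} comes closest: it starts from a planar problem, but relies on crossings inside its gadgets.

The effect of planarity on dimension has been studied for more than fifty years. A planar poset has dimension at most $2$ if it has a least and a greatest element (Baker, Fishburn, and Roberts~\cite{BFR}), and at most $3$ if it has one of the two (Trotter and Moore~\cite{TM}). Kelly~\cite{Kelly} constructed planar posets of arbitrarily large dimension. Bounds in terms of the height are due to Felsner, Li, and Trotter~\cite{FLT}, Streib and Trotter~\cite{ST}, and Joret, Micek, and Wiechert~\cite{JMW}. For recent developments, see Blake, Hodor, Micek, Seweryn, and Trotter~\cite{PD1,PD2}.

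To our knowledge, it has remained open whether the dimension of a planar poset can be computed in polynomial time. We show that it cannot, unless all problems in $NP$ can.

\begin{theorem}\label{thm:main}
For every fixed $k\ge4$, it is $NP$-complete to decide whether a poset, given together with a planar diagram, has dimension at most $k$.
\end{theorem}

As the diagram is part of the input, this hardness is unrelated to that of recognizing planar posets~\cite{GT}. The theorem applies a fortiori to the larger class of posets with a planar cover graph. We derive it from the following statement.

\begin{theorem}\label{thm:exact}
Fix $k\ge4$. From a connected planar graph $G$ with at least one edge, one can construct in polynomial time a poset $P$ and a planar diagram of $P$ such that $\dim(P)=k$ if $G$ is $3$-colourable, and $\dim(P)=k+1$ otherwise.
\end{theorem}

Our strategy has a parallel in the work of Caoduro and Seb\H{o}~\cite{CS} on the boxicity of line graphs and their complements. They generate the maximal interval-order subgraphs of a graph from orderings, observe that in a structured graph such a subgraph is governed by very little data, and then use the lack of slack in a small cover. Dimension is an interval-order cover problem too, and we construct planar posets with the same features.

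These posets contain many copies of Kelly's example, which we call \emph{valves}. Each valve ties up all but one or two members of a cover of size $k$, and we record only the members that it leaves free. These serve as the colours of the valve. The valves are attached on both sides of a long chain, and incomparable pairs carry colours from one side to the other without any crossing in the diagram.

\medskip

Section~\ref{sec:prelim} recalls the connection between dimension and interval-order covers, and defines the colouring problem for \emph{networks} that we encode. Section~\ref{sec:valves} introduces valves. Section~\ref{sec:networks} associates a planar poset with each network and translates between its covers and the colourings of the network. Section~\ref{sec:hard} reduces planar $3$-colourability to network colouring and proves the two theorems. Open problems are collected in Section~\ref{sec:conclusion}.

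\section{Preliminaries}\label{sec:prelim}

All graphs and posets are finite, and $[n]\coloneqq\{1,\dots,n\}$. A \emph{realizer} of $P$ is a list of linear extensions, possibly with repetitions, in which every two incomparable elements occur in both orders. Thus $\dim(P)$ is the least size of a realizer.

To show that $P$ is planar, it suffices to draw, by non-crossing ascending curves, any set of relations whose transitive closure is $P$. Indeed, such a set contains all cover relations.

\subsection{Defining the dimension using interval-order covers}

An \emph{interval-order graph} is the complement of an interval graph. For a poset $P$ with at least two elements, let $B(P)$ be the bipartite graph with vertices $x^-,x^+$ for $x\in P$, and edges $x^-y^+$ for $x\not\le y$. A linear extension $L$ defines the spanning subgraph $B^L$ with the edges $x^-y^+$ such that $y$ precedes $x$ in $L$. The next fact is classical (compare~\cite{Cogis,Yan}). It is the counterpart for posets of the description of maximal interval-order subgraphs by orderings in~\cite{CS}.

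\begin{lemma}\label{lem:cover}
Each $B^L$ is an interval-order subgraph of $B(P)$, and every interval-order subgraph of $B(P)$ is contained in some $B^L$.
\end{lemma}

\begin{proof}
If $x$ is the $i$-th element of $L$, represent $x^+$ by $[0,i]$ and $x^-$ by $[i,|P|+1]$. The disjoint pairs of intervals are exactly the edges of $B^L$.

Conversely, an interval-order subgraph $D$ has no induced matching of size two, so the neighbourhoods in $D$ of the vertices $x^-$ are nested. Add to $P$ the relation $y<x$ for every edge $x^-y^+$ of $D$. A directed cycle would give edges $x_i^-y_i^+$ of $D$ with $x_i\le y_{i+1}$ in $P$, cyclically. The vertex $x_i^-$ with the largest neighbourhood is then adjacent to $y_{i+1}^+$, a contradiction. Hence some linear extension respects all added relations.
\qed
\end{proof}

A list of linear extensions is a realizer exactly when the corresponding graphs $B^L$ cover the edges of $B(P)$. So $\dim(P)$ is the least size of an interval-order cover of $B(P)$, that is, the boxicity of its complement~\cite{CR}. We describe covers by their linear extensions from now on.

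\subsection{Networks and their colourings}

A \emph{network} is a graph on the node set $[n]$ with the following structure.
\begin{itemize}
\item[-] Every node is \emph{low} or \emph{high}, and every edge joins a low and a high node.
\item[-] Every node has a \emph{capacity}, equal to $1$ or $2$.
\item[-] Some high nodes of capacity $1$ are \emph{inverters}. An inverter has exactly one smaller and exactly one larger neighbour. All other nodes are \emph{ordinary}.
\item[-] Any two edges $ij$ and $i'j'$, written with $i<j$ and $i'<j'$, satisfy
\begin{equation}\label{eq:queue}
i<i' \quad\Longrightarrow\quad j\le j'.
\end{equation}
\end{itemize}
Condition~\eqref{eq:queue} says that the numbering is a one-queue layout in the sense of Heath and Rosenberg~\cite{HR}.

A \emph{colouring} of a network assigns to each node $j$ two sets of colours, $\In(j)$ and $\Out(j)$, such that:
\begin{itemize}
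\item[-] if $j$ is ordinary, then $\In(j)=\Out(j)$, and this set has size $1$ or $2$;
\item[-] if $j$ is an inverter, then $\In(j)$ and $\Out(j)$ are distinct singletons;
\item[-] for every edge $ij$ with $i<j$, we have $\Out(i)\cap\In(j)\ne\emptyset$.
\end{itemize}
It is \emph{feasible} if $|\In(j)|$ is at most the capacity of $j$ for every node $j$. The total number of colours is unrestricted unless stated otherwise.

\section{Valves in planar posets}\label{sec:valves}

For $m\ge2$, let $V_m$ consist of the following sets for $i\in[m]$, ordered by inclusion:
\begin{align*}
a_i&=\{i\}, & b_i&=\{0,1,\dots,m\}\setminus\{i\},\\
x_i&=\{1,\dots,i\}, & y_i&=\{0\}\cup\{i+1,\dots,m\}.
\end{align*}
Note that $a_1=x_1$ and $b_1=y_1$. This is a form of Kelly's poset~\cite{Kelly}. We call $y_m=\{0\}$ its \emph{inlet} and $x_m=[m]$ its \emph{outlet}. These two elements are incomparable.

\begin{lemma}\label{lem:kelly}
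The poset $V_m$ has a straight-line planar diagram in which the inlet is the unique lowest point and the outlet is the unique highest point.
\end{lemma}

\begin{proof}
The order is generated by the following relations for $2\le i\le m$:
\[
x_{i-1}<x_i,\quad y_i<y_{i-1},\quad x_{i-1}<b_i,\quad y_i<b_i,\quad a_i<x_i,\quad a_i<y_{i-1}.
\]
Place $x_i$ at $(0,i)$ and $y_i$ at $(0,-i)$. For $i\ge2$, place $b_i$ at $(-i,i-\frac12)$ and $a_i$ at $(i,-i+\frac12)$. All segments ascend. The triangles $y_i\,b_i\,x_{i-1}$ are nested, with $b_i$ in the interior of the next one, so there is no crossing on the left of the vertical axis. The right side is centrally symmetric to the left side.
\qed
\end{proof}

A \emph{frame} is a poset $F$ with a family of disjoint pairs $(z,w)$, called \emph{valves}, where $z$ is maximal, $w$ is minimal, and $z,w$ are incomparable. Each valve has a \emph{strength} $m\ge2$. The \emph{expansion} $F^*$ is obtained by adding a private copy of $V_m$ for each valve, identifying its inlet with $z$ and its outlet with $w$, and taking the transitive closure.

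In each copy, let $A$ consist of the sets not containing $0$, and $B$ of the sets containing $0$. These are the elements of the copy that are at most $w$ and at least $z$, respectively. Let $\pi:F^*\to F$ send $A$ to $w$ and $B$ to $z$, for each valve, and fix all other elements.

An ascending sequence of generating relations can enter a copy only at $z$ and leave it only at $w$, and it cannot go from $z$ to $w$ within the copy. It follows that $F^*$ is a poset containing $F$ and all the copies as subposets, and that
\begin{equation}\label{eq:projection}
g<h \iff \pi(g)<\pi(h)\qquad\text{if $g,h$ do not lie in a common copy.}
\end{equation}

A valve $(z,w)$ is \emph{open} in a linear order if $w$ precedes $z$, and \emph{closed} otherwise. It is \emph{tight} in a linear extension of $F$ if $w$ immediately follows $z$.

\begin{lemma}\label{lem:valve}
Let $F$ be a frame.
\begin{itemize}
\item[(i)] In every realizer of $F^*$, a valve of strength $m$ is open at least once and closed at least $m$ times.
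\item[(ii)] Suppose that $F$ has a realizer of size $d$ in each member of which each valve is open or tight. If each valve is tight at least as many times as its strength, then $\dim(F^*)\le d$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, the valve is open in some member because $z$ and $w$ are incomparable. For each $i\in[m]$, some member has $b_i<a_i$, and hence $z\le b_i<a_i\le w$. No member serves two indices $i\ne j$, since it would have $b_i<a_i<b_j<a_j<b_i$.

For $(ii)$, and for $0\le i\le m$, choose a linear extension $M_i$ of $V_m$ in which the sets not containing $i$ precede those containing $i$. Then $M_0,\dots,M_m$ is a realizer of $V_m$. We modify the given realizer of $F$ at each valve. Where the valve is tight, replace the consecutive elements $z,w$ by one of $M_1,\dots,M_m$, using each of these at least once. Where it is open, replace $w$ by $A$ and $z$ by $B$, both ordered as in $M_0$. The whole copy is then ordered as $M_0$, and this happens at least once.

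The new orders therefore restrict to a realizer of each copy. Two elements that do not lie in a common copy always appear in the same order as their images under $\pi$. By~\eqref{eq:projection}, the new orders form a realizer of $F^*$.
\qed
\end{proof}

\section{Dimension of the poset of a network}\label{sec:networks}

Throughout this section, we fix $k\ge4$ and a network on $[n]$. We define a frame $F$, draw its expansion (Section~\ref{subsec:draw}), and relate its realizers to the colourings of the network (Sections~\ref{subsec:sound} and~\ref{subsec:complete}).

The frame consists of a chain
\[
s_{-2n}<s_{-2n+1}<\dots<s_{2n},
\]
called the \emph{spine}, and a \emph{cluster} $C_j$ for each node $j$. Every cluster $C_j$ contains a valve $(z_j,w_j)$, an element $t_j$, and an element $u_{ji}$ for each neighbour $i>j$. The order is generated by the spine and the following relations.

\medskip
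\noindent{\bf Ordinary high node $j$.}
\[
s_{2j}<z_j,\qquad w_j<t_j,\quad s_{2j-1}<t_j,\qquad w_j<u_{ji},\quad s_{-2i}<u_{ji}.
\]

\noindent{\bf Low node $j$.}
\[
w_j<s_{-2j},\qquad t_j<z_j,\quad t_j<s_{-2j+1},\qquad u_{ji}<z_j,\quad u_{ji}<s_{2i}.
\]

\noindent{\bf Inverter $j$.} The cluster also has a second valve $(z'_j,w'_j)$ and two elements $p_j,q_j$, and its relations are
\begin{gather*}
s_{2j}<z_j,\qquad w_j<t_j,\quad s_{2j-1}<t_j,\qquad w'_j<u_{ji},\quad s_{-2i}<u_{ji},\\
s_{2j}<z'_j,\qquad p_j<t_j,\quad p_j<z'_j,\qquad w'_j<q_j,\quad s_{2j}<q_j.
\end{gather*}

Each valve of a node of capacity $c$ has strength $k-c\ge2$. Every element off the spine is minimal or maximal, and $F$ is indeed a frame. A low cluster is the \emph{dual} of an ordinary high cluster: reverse all relations, replace $s_\ell$ by $s_{-\ell}$, and exchange $z_j$ with $w_j$.

For an element $h$ of a high cluster, its \emph{floor} $\varphi(h)$ is the largest $\ell$ with $s_\ell<h$, or $-2n-1$ if there is none. Dually, for an element $g$ of a low cluster, its \emph{ceiling} $\psi(g)$ is the smallest $\ell$ with $g<s_\ell$, or $2n+1$ if there is none. The values are
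\[
\begin{array}{c|c|c|c|c}
h & \ w_j,\,w'_j,\,p_j\ & \ u_{ji}\ & t_j & \ z_j,\,z'_j,\,q_j\ \\ \hline
\ \varphi(h)\ & -2n-1 & \ -2i\ & \ 2j-1\ & 2j
\end{array}
\]
\[
\begin{array}{c|c|c|c|c}
g & z_j & \ u_{ji}\ & t_j & w_j\\ \hline
\ \psi(g)\ & \ 2n+1\ & 2i & \ -2j+1\ & \ -2j\
\end{array}
\]
No element of a high cluster is below the spine, and no element of a low cluster is above it. Hence the only comparabilities between distinct clusters are
\begin{equation}\label{eq:between}
g<h,\quad\text{for $g$ in a low and $h$ in a high cluster with } \psi(g)\le\varphi(h).
\end{equation}

\subsection{Drawing the diagram}\label{subsec:draw}

\begin{lemma}\label{lem:planar}
The poset $F^*$ has a planar diagram, which can be constructed in polynomial time.
\end{lemma}

\begin{proof}
It suffices to draw the generating relations of $F$ as ascending polygonal curves, together with an ascending segment from $z$ to $w$ for each valve, all without crossings. An affine image of the diagram of Lemma~\ref{lem:kelly}, preserving horizontal lines, fits into an arbitrarily thin parallelogram with tips $z$ and $w$, and can replace that segment.

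Place $s_\ell$ at $(0,\ell)$. We draw the high clusters in the right half-plane. The low clusters are drawn in the left half-plane by the rule for ordinary high clusters, rotated by $180^\circ$ about the origin. Let $\delta>0$ be small, say $\delta=n^{-4}/10$.

We first draw $C_j$ without its elements $u_{ji}$, using straight segments. Write $\langle x,y\rangle$ for the point $(x/10,\,2j+y/10)$. If $j$ is ordinary, put
\[
z_j=\langle8,4\rangle,\qquad w_j=\langle10,5\rangle,\qquad t_j=\bigl(\tfrac32,\ 2j+\tfrac12+\tfrac\delta4\bigr).
\]
If $j$ is an inverter, put
\begin{gather*}
z'_j=\langle8,4\rangle,\qquad w'_j=\langle10,5\rangle,\qquad q_j=\langle9,6\rangle,\\
z_j=\langle5,1\rangle,\qquad w_j=\langle8,2\rangle,\qquad t_j=\langle10,3\rangle,\qquad p_j=\langle6,2\rangle.
\end{gather*}
In both cases the segments ascend and do not cross. They lie in the region $[0,\frac32]\times[2j-1,2j+1)$, and these regions are disjoint. The element of $C_j$ that remains to be joined to the elements $u_{ji}$ is at $(1,2j+\frac12)$.

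Number the elements $u_{ji}$ of all high clusters by $\nu=1,2,\dots$ in the lexicographic order of $(j,i)$. By~\eqref{eq:queue}, both $j$ and $i$ are non-decreasing in $\nu$. Place the $\nu$-th element at
\[
\bigl(1+\nu,\ 2j+\tfrac12+\nu^2\delta\bigr).
\]
Join it to $(1,2j+\frac12)$ by its \emph{top segment}, which has slope $\nu\delta$. From $s_{-2i}$, draw its \emph{bottom segment} with slope $\delta/\nu$ up to abscissa $1+\nu$, and continue vertically to the element.

If $\nu<\nu'$, then, apart from common endpoints, the top segment of $\nu'$ runs above that of $\nu$, its bottom segment runs below that of $\nu$, and its vertical segment lies further to the right. So these curves are nested. Bottom segments have negative height and vertical segments have abscissa at least $2$, so both avoid the regions above. A top segment meets only the region of its own cluster, and only at abscissae at least $1$. There it runs above the rest of the cluster; in the ordinary case, note that the segment $w_jt_j$ has slope $\delta/2$.
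\qed
\end{proof}

\subsection{From realizers to colourings}\label{subsec:sound}

\begin{lemma}\label{lem:sound}
If $\dim(F^*)\le k$, then the network has a feasible colouring.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_k$ be a realizer of $F^*$. Let $\In(j)$ be the set of indices $\gamma$ such that $(z_j,w_j)$ is open in $L_\gamma$. For an ordinary node put $\Out(j)=\In(j)$, and for an inverter define $\Out(j)$ in the same way from $(z'_j,w'_j)$. By Lemma~\ref{lem:valve}~$(i)$, these sets are non-empty and have size at most the capacity of $j$.

Consider an edge $ij$ with $i<j$. The elements $u_{ij}$ and $t_j$ are incomparable by~\eqref{eq:between}.

\medskip
\noindent{\bf Case 1}: $i$ is low and $j$ is high.

Some $L_\gamma$ has $t_j<u_{ij}$. In this order,
\[
w_i<s_{2j-1}<t_j<u_{ij}<z_i
\qquad\text{and}\qquad
w_j<t_j<u_{ij}<s_{2j}<z_j.
\]
Hence $\gamma\in\Out(i)\cap\In(j)$.

\medskip
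\noindent{\bf Case 2}: $i$ is high and $j$ is low.

Let $(z,w)$ be the valve defining $\Out(i)$. Some $L_\gamma$ has $u_{ij}<t_j$. In this order,
\[
w<u_{ij}<t_j<s_{-2j+1}<z
\qquad\text{and}\qquad
w_j<s_{-2j}<u_{ij}<t_j<z_j.
\]
Again $\gamma\in\Out(i)\cap\In(j)$.

\medskip
Finally, let $j$ be an inverter. As $t_j$ and $s_{2j}$ are incomparable, some $L_\alpha$ has $w_j<t_j<s_{2j}<z_j$, so $\In(j)=\{\alpha\}$. As $p_j$ and $q_j$ are incomparable, some $L_\beta$ has $w'_j<q_j<p_j<z'_j$, so $\Out(j)=\{\beta\}$. In $L_\beta$ we also have $s_{2j}<q_j<p_j<t_j$. Therefore $\alpha\ne\beta$.
\qed
\end{proof}

\subsection{From colourings to realizers}\label{subsec:complete}

In the other direction, we use one linear extension for each colour and a single additional one.

\begin{lemma}\label{lem:complete}
For every colouring of the network with colours from $\{1,2,3\}$, feasible or not, $F$ has a realizer $L_0,L_1,L_2,L_3$ with the following property. The valve $(z_j,w_j)$ is open in $L_\gamma$ for $\gamma\in\In(j)$, the valve $(z'_j,w'_j)$ is open in $L_\gamma$ for $\gamma\in\Out(j)$, and the valves are tight in all other cases.
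\end{lemma}

\begin{proof}
We first order each high cluster $C_j$, omitting subscripts. For an ordinary node, let $U$ be the list of its elements $u_{ji}$ by increasing floor, and $\overline U$ the reversed list. We use
\[
\begin{array}{l@{\qquad}l}
\gamma=0: & z\ \ w\ \ t\ \ \overline U\\
\gamma\in\{1,2,3\}\setminus\In(j): & \big|\ \ z\ \ w\ \ U\ \ t\\
\gamma\in\In(j): & w\ \ U\ \ t\ \ \big|\ \ z.
\end{array}
\]
For an inverter, we use
\[
\begin{array}{l@{\qquad}l}
\gamma=0: & z\ \ w\ \ p\ \ t\ \ z'\ \ w'\ \ u\ \ q\\
\gamma\in\{1,2,3\}\setminus(\In(j)\cup\Out(j)): & \big|\ \ p\ \ z'\ \ w'\ \ q\ \ u\ \ z\ \ w\ \ t\\
\gamma\in\In(j): & w\ \ p\ \ t\ \ \big|\ \ z\ \ z'\ \ w'\ \ u\ \ q\\
\gamma\in\Out(j): & w'\ \ u\ \ \big|\ \ q\ \ p\ \ z'\ \ z\ \ w\ \ t.
\end{array}
\]
Low clusters receive the duals of the lists for ordinary high clusters.

The order $L_0$ lists the low clusters by increasing index, then the spine, and then the high clusters by decreasing index. Each cluster is ordered by its list for $\gamma=0$.

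For $\gamma\in\{1,2,3\}$, we give each element a real \emph{position}. The position of $s_\ell$ is $\ell$. In a high cluster $C_j$, an element $h$ on the left of the bar has position $\varphi(h)+\frac13$, and an element on the right of the bar has position $2j+\frac13$. Dually, an element $g$ of a low cluster $C_j$ has position $\psi(g)-\frac13$ if $\gamma\in\In(j)$, and $-2j-\frac13$ otherwise. The order $L_\gamma$ sorts the elements by position. Ties are broken by the index of the cluster, and within a cluster by its list.

Each list is a linear extension of its cluster, along which the positions do not decrease. The positions also respect all relations with the spine. Hence all four orders are linear extensions of $F$, and the valves are open or tight as claimed.

Say that $h$ is \emph{at its floor} if its position is $\varphi(h)+\frac13$, and that $g$ is \emph{at its ceiling} if its position is $\psi(g)-\frac13$. From the lists, every element of a high cluster is at its floor in at least one of $L_1,L_2,L_3$, and every element of a low cluster is at its ceiling in at least one of them. We now check that incomparable elements occur in both orders. Up to duality there are four cases.

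\medskip
\noindent{\bf Case 1}: two elements of the same high cluster.

In an ordinary cluster, the list $U\,t$ occurs in both directions, and $z$ is once first and once last. This accounts for all incomparable pairs. In an inverter, the incomparable pairs that have the same order in the first two rows are
\[
(z,w),\ (z,t),\qquad\text{and the six pairs in }\{p,z'\}\times\{w',u,q\}.
\]
The third row reverses the first two, and the fourth row reverses the other six.

\medskip
\noindent{\bf Case 2}: an element $h$ of a high cluster and $s_\ell$, where $\ell>\varphi(h)$.

We have $s_\ell<h$ in $L_0$, and $h<s_\ell$ whenever $h$ is at its floor.

\medskip
\noindent{\bf Case 3}: elements of two high clusters $C_j$ and $C_{j'}$, where $j<j'$.

In $L_0$, all of $C_{j'}$ precedes all of $C_j$. Some colour $\gamma\in\{1,2,3\}$ is missing from $\In(j')\cup\Out(j')$. In $L_\gamma$, all of $C_{j'}$ has position $2j'+\frac13$, whereas the positions in $C_j$ are at most $2j+\frac13$.

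\medskip
\noindent{\bf Case 4}: $g$ in a low cluster $C_i$ and $h$ in a high cluster $C_j$, where $\varphi(h)<\psi(g)$.

We have $g<h$ in $L_0$. In the other three orders, $g$ has position at least $-2i-\frac13$ and $h$ has position at most $2j+\frac13$. So if $\varphi(h)<-2i$, then $h$ precedes $g$ when $h$ is at its floor. If $\psi(g)>2j$, then $h$ precedes $g$ when $g$ is at its ceiling. We may therefore assume
\begin{equation}\label{eq:special}
-2i\le\varphi(h)<\psi(g)\le2j.
\end{equation}
By the tables of floors and ceilings, $h$ is $t_j$ or $u_{ji'}$ with $j<i'\le i$, and $g$ is $t_i$ or $u_{ij'}$ with $i<j'\le j$. The choice $(g,h)=(t_i,t_j)$ contradicts $\varphi(h)<\psi(g)$. The choice $(g,h)=(u_{ij'},u_{ji'})$ gives both $i<j$ and $j<i$. For the two remaining choices, \eqref{eq:special} forces
\[
(g,h)=(u_{ij},t_j)\qquad\text{or}\qquad(g,h)=(t_i,u_{ji}).
\]
In particular, $ij$ is an edge of the network. Take $\gamma\in\Out(i)\cap\In(j)$ in the first case, and $\gamma\in\Out(j)\cap\In(i)$ in the second. In $L_\gamma$, the element $h$ is at its floor and $g$ is at its ceiling, so $h$ precedes $g$.
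\qed
\end{proof}

\section{Hardness of the dimension of planar posets}\label{sec:hard}

Lemma~\ref{lem:sound} may return a colouring with $k$ colours, while Lemma~\ref{lem:complete} needs one with three. In Section~\ref{subsec:colouring}, we construct networks for which additional colours are of no help. The theorems follow in Section~\ref{subsec:proofs}.

\subsection{Encoding planar graphs by networks}\label{subsec:colouring}

\begin{lemma}\label{lem:network}
From a connected planar graph $G$ with at least one edge, one can construct in polynomial time a network, with at least one node of capacity $1$, such that:
\begin{itemize}
\item[(i)] if $G$ is $3$-colourable, then the network has a feasible colouring with colours from $\{1,2,3\}$;
\item[(ii)] if the network has a feasible colouring, then $G$ is $3$-colourable.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{system} is a graph whose nodes have capacity $1$ or $2$ and whose edges are \emph{positive} or \emph{negative}, where both ends of a negative edge have capacity $1$. A \emph{solution} gives each node a non-empty set of colours, of size at most its capacity. The sets must intersect along positive edges and be disjoint along negative edges. We construct a system whose solutions satisfy the analogues of $(i)$ and $(ii)$, make it planar, and turn it into a network.

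\medskip
\noindent{\bf Step 1}: forcing three colours.

Fix a straight-line plane drawing of $G$. The system has a node of capacity $1$ for each vertex and for each edge of $G$. For each edge $e=uv$, join $u,v,e$ by a triangle of negative edges. For each angle formed at a vertex $v$ by two distinct consecutive edges $e=vu$ and $f=vu'$, add a node of capacity $2$, and join it to $u,e,u',f$ by positive edges.

Given a proper $3$-colouring of $G$, give each edge the colour missing at its ends, and each angle at $v$ the two colours other than that of $v$. This is a solution with three colours.

Conversely, in any solution, the triangle of each edge carries three distinct colours. At an angle as above, $\{u,e\}$ and $\{u',f\}$ carry the same two colours, so the triangles of $e$ and $f$ carry the same three. As $G$ is connected, all triangles carry the same three colours, and $G$ is $3$-colourable.

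\medskip
\noindent{\bf Step 2}: removing crossings.

Direct each negative triangle cyclically, and each positive edge towards its angle. Thicken each edge $e=uv$ of $G$ to a thin rhombus with tips $u,v$, so that distinct rhombi meet only at tips. Place the node $e$ inside the rhombus and draw its triangle with straight segments.

Place the node of an angle close to its vertex $v$, between the rhombi of $e=vu$ and $f=vu'$. Lead its edges, without crossings, to two points on the neighbouring side of each of these rhombi. Continue them by straight segments to $u,e$ and to $u',f$, respectively. Choose all these points in general position.

All crossings now lie inside rhombi, with boundedly many in each. In the rhombus of $e=uv$, every segment starts at the tail of its edge, which is one of $u,v,e$. Two crossing edges therefore have distinct tails in this triangle, and these tails have \emph{distinct colours in every solution}.

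Replace a small disc around each crossing by a wheel. Its rim is a negative cycle on four new nodes of capacity $1$, placed where the two edges meet the boundary of the disc. Its hub has capacity $2$ and is joined to the rim by positive edges. The discs cut each old edge into pieces. The piece at the head keeps the sign of the edge, and all other pieces are positive. The resulting system $H$ is a simple planar graph.

In a solution of $H$, two colours alternate around each rim, so opposite rim nodes have equal colours. Thus the colour of the tail is passed along the whole old edge, and the solution restricts to one of the old system. Conversely, a solution of the old system extends to $H$ without new colours. Give each rim node the colour of the tail of its edge, and each hub the two colours on its rim.

\medskip
\noindent{\bf Step 3}: numbering the nodes.

Compute a straight-line plane drawing of $H$~\cite{FPP}, sheared so that all nodes have distinct heights. Draw a horizontal \emph{main line} through each node, and an \emph{intermediate line} between every two consecutive main lines. Subdivide each edge by a node of capacity $1$ wherever it crosses a line. The nodes on main lines are low, and those on intermediate lines are high. Each edge of $H$ receives at least one high node. On each negative edge, declare one such node to be an inverter.

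Number the nodes line by line from bottom to top, and from left to right on each line. The new edges join consecutive lines and do not cross, so~\eqref{eq:queue} holds and we have a network.

In a feasible colouring, all subdivision nodes of a positive edge have the same single colour, which belongs to the sets of both ends. Along a negative edge, the colour changes exactly once, at the inverter. Hence a feasible colouring restricts to a solution of $H$. Conversely, the same description extends any solution of $H$ to a feasible colouring without new colours.
\qed
\end{proof}

\subsection{Proving Theorems~\ref{thm:main} and~\ref{thm:exact}}\label{subsec:proofs}

\begin{proof}[of Theorem~\ref{thm:exact}]
Take the network of Lemma~\ref{lem:network}, let $F$ be its frame, and put $P=F^*$. By Lemma~\ref{lem:planar}, $P$ and a planar diagram of $P$ are obtained in polynomial time. Some valve has strength $k-1$, so $\dim(P)\ge k$ by Lemma~\ref{lem:valve}~$(i)$.

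Suppose that $G$ is $3$-colourable. Apply Lemma~\ref{lem:complete} to a feasible colouring with three colours, and add $k-4$ copies of $L_0$. This gives a realizer of $F$ of size $k$. A valve at a node of capacity $c$ is open at most $c$ times and tight otherwise, so it is tight at least $k-c$ times. Lemma~\ref{lem:valve}~$(ii)$ yields $\dim(P)\le k$.

Suppose that $G$ is not $3$-colourable. Lemmas~\ref{lem:sound} and~\ref{lem:network} give $\dim(P)\ge k+1$. For the upper bound, assign $\{1,2\}$ to every ordinary node, and put $\In(j)=\{1\}$ and $\Out(j)=\{2\}$ for every inverter $j$. Every edge has an ordinary end, so this is a colouring. Apply Lemma~\ref{lem:complete} and add $k-3$ copies of $L_0$. In the resulting realizer of size $k+1$, each valve is tight at least $k-1$ times and open otherwise. Hence $\dim(P)\le k+1$ by Lemma~\ref{lem:valve}~$(ii)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
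A realizer of size $k$ can be verified in polynomial time, so the problem is in $NP$. Garey, Johnson, and Stockmeyer~\cite{GJS} proved that deciding whether a planar graph is $3$-colourable is $NP$-complete. The graph may be assumed connected, since joining its components by bridges affects neither planarity nor $3$-colourability. Theorem~\ref{thm:exact} provides the reduction.
\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that computing the dimension remains $NP$-hard for planar posets. Valves reduce each member of a small interval-order cover to the set of valves it opens, and the spine imposes the constraints of a network on these sets.

\medskip

Our realizers use three linear extensions for the colours and a fourth to reverse the order of the clusters. The proof therefore does not reach $k=3$.

\begin{problem}
Is it $NP$-complete to decide whether a planar poset has dimension at most $3$?
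\end{problem}

The spine makes our posets tall. Planar posets of bounded height have bounded dimension~\cite{ST,JMW}, but this does not tell us how to compute it.

\begin{problem}
Is computing the dimension $NP$-hard for planar posets of some fixed height?
\end{problem}

Finally, Theorem~\ref{thm:exact} rules out polynomial-time approximation ratios below $5/4$, unless all problems in $NP$ are solvable in polynomial time. Its additive gap, however, is only one.

\begin{problem}
Can the dimension of a poset with a given planar diagram be approximated within an additive constant in polynomial time?
\end{problem}

\end{document}
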